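\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bS}{\overline{\mathbf S}}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\title[Higher spin curves in low genus]{On the birational type of the moduli of higher spin curves of genus at most seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which components of the moduli spaces of $r$-spin curves of genus $g$ are uniruled, for $r\geq 3$ and $g\leq 7$. The moduli space of odd $6$-spin curves of genus $4$ is rational, that of even $6$-spin curves of genus $4$ is uniruled, and that of odd $4$-spin curves of genus $5$ is unirational. The other thirteen components in genus $5$, $6$ and $7$ have non-negative Kodaira dimension, and at least eleven of them are of general type.
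\end{abstract}

\maketitle

\section{Introduction}

An $r$-spin curve of genus $g$ is a pair $(C,\eta)$, where $C$ is a smooth complex projective curve of genus $g$ and $\eta^{\otimes r}\cong\omega_C$. For $r$ dividing $2g-2$, the moduli space $\cS^{1/r}_g$ of these pairs is irreducible if $r$ is odd. If $r$ is even it has two components $\cS^{1/r\pm}_g$, according to the parity of the theta characteristic $\eta^{\otimes r/2}$, see \cite{J}.

For $r=2$ the Kodaira dimension was found by Farkas and Verra \cite{F,FV1,FV2}:
\begin{itemize}
\item[$\circ$] $\cS^+_g$ is uniruled up to genus $7$, has Kodaira dimension $0$ in genus $8$, and is of general type from genus $9$ on;
\item[$\circ$] $\cS^-_g$ is uniruled up to genus $11$ and of general type from genus $12$ on.
\end{itemize}
See \cite{FV3} for recent work on unirationality. For $r\geq3$, Pernigotti and Verra \cite{PV} proved that $\cS^{1/3}_4$ and $\cS^{1/4\pm}_3$ are rational. They left open the two remaining spaces $\cS^{1/6\pm}_4$ in genus $4$, and they raised the question of uniruledness and Kodaira dimension in the range $g\leq 7$, $r\geq 3$. We know of no later published work on these sixteen spaces. We prove the following.

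\begin{theorem}\label{A}
The moduli space $\cS^{1/6-}_4$ is rational, and $\cS^{1/6+}_4$ is uniruled.
\end{theorem}

\begin{theorem}\label{B}
The moduli space $\cS^{1/4-}_5$ is unirational.
\end{theorem}

\begin{theorem}\label{C}
The eleven moduli spaces
$$\cS^{1/8\pm}_5,\quad \cS^{1/5}_6,\quad \cS^{1/10\pm}_6,\quad \cS^{1/4\pm}_7,\quad \cS^{1/6\pm}_7,\quad \cS^{1/12\pm}_7$$
are of general type. Moreover $\kappa(\cS^{1/4+}_5)\geq1$ and $\kappa(\cS^{1/3}_7)\geq0$.
\end{theorem}

Together with \cite{PV}, this settles the question of uniruledness in the whole range.

\begin{corollary}
Let $r\geq3$ and $3\leq g\leq7$. A component of $\cS^{1/r}_g$ is uniruled if and only if $g\leq4$ or it is $\cS^{1/4-}_5$.
\end{corollary}

We do not determine the exact Kodaira dimension of $\cS^{1/4+}_5$ and $\cS^{1/3}_7$, and we do not know whether $\cS^{1/6+}_4$ is unirational.

Theorem \ref{A} starts from the elliptic quartic which \cite{PV} attaches to a $3$-spin curve of genus $4$. In the odd case this quartic and a tritangent conic define a pencil of $6$-spin curves, similar to the theta pencils of \cite{FV2}. The even case and Theorem \ref{B} use instead the quadratic relation among the squares of the pencil $|\eta^{\otimes r-1}|$.

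For Theorem \ref{C} we construct pluricanonical forms by the method of Harris and Mumford \cite{HM}. Moduli spaces of roots can have non-canonical singularities caused by ghost automorphisms \cite{CF,Ga}. We therefore check the regularity of our forms along every degeneration.

\medskip
\underline{Notation and conventions:}\par
$\circ$ We write $\eta^k$ for $\eta^{\otimes k}$, and also use additive notation for divisor classes.\par
$\circ$ A hypersurface and its equation are denoted by the same letter.\par
$\circ$ Kodaira dimensions refer to smooth projective models of the coarse moduli spaces.

\section{General higher spin curves}

\begin{lemma}\label{pencil}
Let $(g,r)$ be $(4,6)$, $(5,4)$ or $(7,3)$, so that $\deg\eta=g-3$. For a general $(C,\eta)$ in any component, $h^0(\eta)=0$ and $|\eta^{r-1}|$ is a base point free pencil.
\end{lemma}

\begin{proof}
Otherwise, by Riemann--Roch, $\eta+p\sim e$ for a point $p$ and an effective divisor $e$ of degree $g-2$. Then $re-rp$ is the divisor of a differential. Either this is meromorphic with at most $g-1$ zeros and poles, or it is holomorphic with at most $g-3$ zeros. A projectivized stratum with $n$ zeros and poles has dimension $2g-3+n$ in the first case and $2g-2+n$ in the second \cite{FP}. Both numbers are smaller than $3g-3$.
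\end{proof}

\begin{lemma}\label{mono}
Let $4\mid r$ and $g\geq5$. Let $(C,\eta)$ be general in $\cS^{1/r-}_g$, and let $p_1+\dots+p_{g-1}$ be the divisor of $\eta^{r/2}$.
\begin{enumerate}
\item The monodromy over $\cS^{1/r-}_g$ induces all permutations of the $p_i$.
\item If $k$ is odd and $\xi=\eta^k(-\sum_{i\in I}p_i)$ has degree $g-1$, then $h^0(\xi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The odd component of the stratum of differentials with $g-1$ double zeros is connected, and is reached by breaking up a zero of order $2g-2$ \cite{KZ}. Locally one replaces $z^{2g-2}dz$ by $P(z)^2dz$, where $P$ is a monic polynomial close to $z^{g-1}$. The root $\eta$ is single valued on this small family, while the zeros of $P$ undergo all permutations. This gives (1).

The squares of the theta functions with half-integer characteristics span the base point free system $|2\Theta|$. Hence $h^0(\xi\otimes\tau)=0$ for some $2$-torsion point $\tau$. So (2) holds for $\eta\otimes\tau$ and one choice of $I$. By (1) it holds for general $(C,\eta)$ and every $I$.
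\end{proof}

We also recall \cite[\S2]{PV}. Let $(C,\mu)$ be a general $3$-spin curve of genus $4$, canonically embedded in a smooth quadric $Q\subset\PP^3$. Then $|\mu^2|$ consists of one reduced divisor $t$, and
$$3t=C\cdot E$$
for a unique smooth elliptic quartic $E\subset Q$. One has $\cO_E(t)=\epsilon(1)$ with $\epsilon$ of order $3$, and a general quadruple $(Q,E,\epsilon,t)$ arises in this way.

\section{The rationality of $\cS^{1/6-}_4$}

Let $\mathcal B$ be the moduli space of triples $(E,\epsilon,n)$, where $E$ is a curve of genus one, $\epsilon\in\Pic^0E$ has order $3$ and $n$ is a reduced effective divisor of degree $4$. It is irreducible of dimension $4$.

\begin{lemma}\label{base}
$\mathcal B$ is rational, and a general triple has no non-trivial automorphism.
\end{lemma}

\begin{proof}
Order the points $n_1,\dots,n_4$. On $J=\Pic^2E$, the involution $\iota(A)=n-A$ and the translation by $\epsilon$ generate a group $S_3$. This gives a map $\PP^1=J/\iota\to J/S_3$ of degree $3$. The curve $J$ parametrizes its ordered fibres $(a,b,c)$, and $\iota$ exchanges $b$ and $c$. Conversely a general map of degree $3$ determines $(J,\iota,\epsilon)$.

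The three points $n_i+n_4\in J$, together with $\iota$, determine all the differences $n_i-n_j$. So the ordered cover of $\mathcal B$ is birational to the space of three triples $(a_i,b_i,c_i)$ of points of $\PP^1$ whose divisors lie in a pencil, modulo $PGL_2$. The group $S_4$ acts by permuting the three indices and by exchanging $b_i,c_i$ for an even number of indices.

Choose equations $l_i$ of $a_i$ and $q_i$ of $b_i+c_i$ with $\sum l_i=0$ and $\sum l_iq_i=0$. Then $q_1-q_3=l_2m$ and $q_2-q_3=-l_1m$ for a linear form $m$. Put the zero of $m$ at infinity and normalize $\sum a_i=0$. The affine coordinate $z$ is now unique up to scale, and we may write
$$q_i=z^2-s_iz+\tfrac14(s_i^2-x_i^2),\qquad x_i=b_i-c_i.$$
For $u\in\CC^3$ put $[u]=\det(1,a,u)$, and multiply vectors componentwise. The relation $\sum l_iq_i=0$ reads
$$[s]=0,\qquad [s^2-x^2]+4[as]=0,\qquad [a(s^2-x^2)]=0.$$
The first equation gives $s_i=\alpha+d_i$ with $d_i=\beta a_i$. Since $[a^3]=0$, the others become
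$$(1+4/\beta)[d^2]=[x^2],\qquad 2\alpha[d^2]=[dx^2].$$
They determine $\alpha$ and $\beta$ rationally from $(d,x)$. The resulting configurations depend on four moduli, so they are general. Hence the ordered cover is birational to the space $\PP^4$ of the points $(d:x)$ with $\sum d_i=0$.

The action of $S_4$ on this space is linear, and it is faithful on the plane $\PP^2$ with coordinates $x$. So $\mathcal B$ is birational to a vector bundle over the rational surface $\PP^2/S_4$. The action is generically free, which gives the second assertion.
\end{proof}

Embed $E$ in $\PP^3$ by $|n|$ and let $\Pi$ be the plane of $n$. Choose a general quadric $Q\supset E$ and put $L=Q\cap\Pi$. Thus $E\cup L$ is a cubic section of $Q$ with nodes at $n$.

Take reduced divisors $t\in|\epsilon(1)|$ and $d\in\Sym^3L$, disjoint from $n$, with equations $\sigma$ and $\tau$. We call $(t,d)$ \emph{compatible} if $3t+2d$ is the divisor of a section of $\cO_{E\cup L}(3)$. This means that $\sigma^3|_n$ and $\tau^2|_n$ are proportional.

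\begin{lemma}\label{birat}
$\cS^{1/6-}_4$ is birational to the moduli space of the data $(E,\epsilon,n,Q,t,d,C)$, where $(t,d)$ is compatible and $C$ lies in the pencil of cubic sections of $Q$ through $3t+2d\subset E\cup L$.
\end{lemma}

\begin{proof}
Restriction to $n$ identifies both $H^0(\epsilon(1))$ and $H^0(\cO_{\PP^1}(3))$ with $\CC^4$. In suitable trivializations the compatible pairs are given by
\begin{equation}\label{uu}
\sigma(n_i)=u_i^2,\qquad \tau(n_i)=u_i^3,\qquad (u_1:\dots:u_4)\in\PP^3.
\end{equation}
So the data form an irreducible family of dimension $4+1+3+1=9$.

The pencil contains $E\cup L$, which is smooth at the base points. Hence a general member $C$ is smooth, and on it $3t\sim2K_C$ and $2d\sim K_C$. The class $\eta=t+d-K_C$ satisfies $3\eta\sim d$ and $4\eta\sim t$. Since $d$ is not collinear and $t$ is not coplanar, $h^0(d)=h^0(t)=1$. Therefore $(C,\eta)$ is an odd $6$-spin curve which determines $t$ and $d$, hence all the data. We conclude because $\cS^{1/6-}_4$ is irreducible of dimension $9$.
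\end{proof}

\begin{theorem}
$\cS^{1/6-}_4$ is rational.
\end{theorem}

\begin{proof}
By Lemma \ref{base} the generic triple is defined over $k=\CC(\mathcal B)$. The class $\epsilon$ is represented by a line bundle over $k$, because the obstruction in the Brauer group is killed by $3$ and by $4$. Let $k'$ be the function field of the pencil of quadrics through $E$.

Fix a section $\sigma_0$ of $\epsilon(1)$ over $k$ with no zero on $n$. To a compatible pair associate the divisor on $L$ whose equation restricts to $\tau\sigma_0/\sigma$ on $n$. This map is defined over $k'$, and by \eqref{uu} it is birational onto $\Sym^3L$.

Contraction with a $k'$-rational divisor of degree $2$ is a linear projection $\Sym^3L\dashrightarrow L$. Its generic fibre is a plane over $k'(L)$, a field over which $L$ splits. Moreover $k'(L)=k(\Pi)$, since the conics $L$ form a pencil in $\Pi$. Finally the pencil of the curves $C$ has the rational point $E\cup L$. So the function field of $\cS^{1/6-}_4$ is purely transcendental over $k$, and Lemma \ref{base} applies.
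\end{proof}

\begin{remark}
Taking $n=t$ exhibits $\cS^{1/3}_4$ birationally as a $\PP^4$-bundle over a $\PP^1$-bundle over $\mathcal B$. This is the tower of \cite{PV} divided by the translations of $E$. So Lemma \ref{base} also yields the rationality of $\cS^{1/3}_4$.
\end{remark}

\section{The uniruledness of $\cS^{1/6+}_4$}

Let $(C,\eta)$ be general in $\cS^{1/6+}_4$. Let $Q$, $E$ and $t=p_1+\dots+p_4$ be attached to $\mu=\eta^2$. Put $H=\cO_E(1)$ and $H'=\cO_E(t)$, and let $\sigma$ be the equation of $t$ on $E$. The rulings of $Q$ cut on $E$ two classes $A_1,A_2$ of degree $2$.

\subsection{A map to a quadric threefold}
Let $F$ be the equation of $C$ in $Q$ and let $y_0,y_1$ be a basis of $H^0(\eta^5)$. Since $\eta^{10}=\omega_C^3(-2t)$, the products $y_0^2,y_0y_1,y_1^2$ lift to sections $F_0,F_1,F_2$ of $\cO_Q(3)$ vanishing on the scheme $2t$. Then
$$F_0F_2-F_1^2=FF'$$
for some section $F'$ of $\cO_Q(3)$. By Lemma \ref{pencil} the ideal $\mathcal I$ of $2t$ is locally generated by $F$ and one of the $F_j$. As $FF'\in\mathcal I^2$, also $F'\in\mathcal I$. So the five sections define a map
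$$\psi:Q\dashrightarrow\mathcal Q\subset\PP^4$$
to a smooth quadric, with base scheme $2t$. On $E$ we have $\psi=\sigma^2\psi'$, where $\psi'$ is given by sections of $H'$.

\begin{lemma}\label{gen}
The map $\psi'$ embeds $E$ by $|H'|$ in a smooth hyperplane section $\Phi$ of $\mathcal Q$. Let $B_1,B_2$ be the classes cut by the rulings of $\Phi$, and put $A_3=H-B_1$, $A_4=H-B_2$. Then $A_1,\dots,A_4$ are distinct, and
\begin{equation}\label{star}
A_k\not\sim p_i+p_j\ \ (i\leq j),\qquad A_k+A_l\not\sim2p_i+2p_j\ \ (i<j,\ k<l).
\end{equation}
\end{lemma}

\begin{proof}
The cube of a Dehn twist fixes every $3$-spin structure and is a transvection modulo $2$. So the level $2$ cover of $\cS^{1/3}_4$ has the simple group $Sp_8(\mathbb F_2)$ as Galois group, and it is linearly disjoint from every solvable cover. Hence the monodromy over $\cS^{1/6+}_4$ still induces all permutations of the $p_i$, exchanges $A_1$ and $A_2$, and is transitive on the four square roots of $H'$.

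It follows that the images of the $p_i$ under $|\eta^5|$ are all equal or all distinct. They are not all equal, because $h^0(\eta)=0$. So $F,F_0,F_1,F_2$ give a basis of $H^0(H')$. This defines $\Phi$, and the pair $\{B_1,B_2\}$ with $B_1+B_2=H'$ is invariant under monodromy.

Thus $B_1$ and $B_2$ have at most two conjugates. In particular neither is a square root of $H'$, or of the form $H-p_i-p_j$, or of the form $H+A_k-2p_i-2p_j$ with $k\leq2$. Neither is $A_1$ or $A_2$, since this would give $H'=H$. Finally $2p_i+2p_j$ differs from $H$ and from $2H-H'$, because $t$ is general. These are all the required conditions.
\end{proof}

Let $b_i$ and $c_i$ be bases of $H^0(B_i)$ and $H^0(A_{i+2})$, written as columns. In suitable coordinates $\psi=(W,EL)$, where $L$ is a linear form and $W$ is a $2\times2$ matrix with
$$\det W=E^2L^2,\qquad W|_E=\sigma^2b_1b_2^t.$$
Let $N_i$ be the matrix of linear forms restricting to $b_ic_i^t$ on $E$. Its determinant is a quadric through $E$ different from $Q$, so we may assume that $\det N_i=E$ on $Q$.

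\begin{lemma}
One has $W=N_1UN_2^t$ for a matrix $U$ of linear forms. Moreover $c_1^tUc_2=\sigma^2$ on $E$, and $\det U-L^2$ is a non-zero multiple of $Q$.
\end{lemma}

\begin{proof}
Near a point of $E$ choose frames in which $N_1=N_2=\operatorname{diag}(1,E)$. Then $E$ divides $w_{12},w_{21},w_{22}$ but not $w_{11}$. Since $E^2$ divides $\det W$, it divides $w_{22}$. So $U=N_1^{-1}W(N_2^t)^{-1}$ is regular, $c_1^tUc_2=\sigma^2$ on $E$, and $\det U=L^2$ on $Q$.

If $(U,L)$ vanished at a point of $Q$, this point would lie in $t$. There we would have $\mathcal I=(u_{11})+\mathfrak m\mathcal I$, which is impossible as $\mathcal I$ is not principal. So the linear map $(U,L):\CC^4\to\CC^5$ has rank at least $3$, and its image is not isotropic.
\end{proof}

\subsection{Lagrangian subspaces}
Regard $V_k=H^0(A_k)$ as a symplectic plane. By the lemma, $(U,L)$ is a similarity from $V_1\otimes V_2$ into $(V_3\otimes V_4)\oplus\CC$, the primitive part of $\wedge^2(V_3\oplus V_4)$. By Witt's theorem and the surjectivity of $Sp_4\to SO_5$, it is induced up to a scalar by a symplectic isomorphism $V_1\oplus V_2\to V_3\oplus V_4$. There are finitely many of these.

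The graph $\Lambda$ of such an isomorphism is Lagrangian in $V=\bigoplus V_k$, for the difference of the two forms. The component of $\wedge^4\Lambda$ in $V_1\otimes\dots\otimes V_4$ is spanned by $U$. Hence the determinant $\rho_\Lambda$ of the evaluation map $\Lambda\otimes\cO_E\to\bigoplus A_k$ satisfies
$$\operatorname{div}\rho_\Lambda=2t.$$

The construction can be reversed. Keep $Q,E,H',\Phi$ fixed, and deform $(\Lambda,t)$ so that $t\in|H'|$ and $\operatorname{div}\rho_\Lambda=2t$. Then $\Lambda$ gives $(U,L)$ and $\psi$. The plane section of $\Phi$ cutting $t$ extends in two ways to a tangent hyperplane of $\mathcal Q$. The choice corresponds to the double cover $\check{\mathcal Q}\to|H'|$, which is branched along a quadric.

The pull-back by $\psi$ of this hyperplane is a curve $C$ with $C\cdot E=3t$. Projection from the point of tangency maps $C$ to a conic. For a general deformation $C$ is smooth and the base divisor of this map is $2t$, as these are open conditions. We get a pencil $A$ with $2A\sim3K_C-2t$, and $K_C-A$ is a $6$-spin structure. A general spin curve comes from finitely many $\Lambda$.

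For $p\in E$ let $V_p=\bigoplus H^0(A_k-p)$, a Lagrangian subspace of $V$. Uniformize $E$ and let $\theta$ be the odd theta function. Then $V_p$ has the basis $\theta(z-p)\theta(z+p-A_k)$, $k=1,\dots,4$. In these bases the symplectic pairing $V_p\times V_q\to\CC$ equals $\theta(q-p)K_{p,q}$, where
$$K_{p,q}=\operatorname{diag}\big(e_k\,\theta(p+q-A_k)\big)$$
and the $e_k$ are non-zero constants.

\begin{lemma}\label{double}
For a Lagrangian $\Lambda$, the section $\rho_\Lambda$ vanishes at $p$ if and only if $\Lambda\cap V_p\neq0$. It vanishes to order at least $2$ if and only if $\Lambda\cap V_p$ contains a vector $v\neq0$ with $K_{p,p}(v,v)=0$.
\end{lemma}

\begin{proof}
The value $\rho_\Lambda(q)$ is the determinant of the pairing $\Lambda\times V_q\to\CC$. This gives the first claim. If $\dim\Lambda\cap V_p\geq2$, both conditions of the second claim hold. If $\Lambda\cap V_p=\CC v$, the derivative of the determinant at $p$ is a non-zero multiple of $K_{p,p}(v,v)$.
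\end{proof}

\subsection{Orthogonal triples}
Let $\Omega\subset E^3$ be the open set of triples $p=(p_1,p_2,p_3)$ of distinct points satisfying \eqref{star}. For $p\in\Omega$ the forms $K_{ij}=K_{p_i,p_j}$ are non-degenerate. Let
$$Z_p\subset\PP V_{p_1}\times\PP V_{p_2}\times\PP V_{p_3}$$
be the scheme defined by the six equations $K_{ij}(v_i,v_j)=0$, $i\leq j$.

\begin{lemma}\label{triples}
$Z_p$ is generically reduced of pure dimension $3$. For each $i$, the three linear forms $K_{ij}(\,\cdot\,,v_j)$, $j=1,2,3$, are independent at the general point of every component.
\end{lemma}

\begin{proof}
For distinct $i,j,l$, the entries of $K_{ii}K_{jl}K_{ij}^{-1}K_{il}^{-1}$ are the values at $A_1,\dots,A_4$ of an elliptic function of degree $2$. So this matrix is not scalar. In the same way \eqref{star} shows that $K_{ii}K_{jj}K_{ij}^{-2}$ has four distinct entries.

We treat $i=1$. Rescale the bases so that $K_{11},K_{12},K_{13}$ are the standard dot product. Then $K_{22}$ and $K_{33}$ have distinct entries, while $K_{23}$ is neither scalar nor proportional to $K_{22}$. For $j=2,3$ the equations $v\cdot v=K_{jj}(v,v)=0$ define a smooth elliptic quartic $\Gamma_j$.

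Let $X$ be the scheme of pairs $(v_2,v_3)$ satisfying the three equations that do not involve $v_1$. It is a conic bundle over a smooth quadric with smooth general fibre. So it is an irreducible, generically reduced threefold. The map $Z_p\to X$ is \'etale where $v_1,v_2,v_3$ are independent. All components of $Z_p$ have dimension at least $3$, so it suffices to show that the dependent locus has dimension at most $2$.

This locus lies over the subset of $X$ where the dot product Gram determinant of $v_2,v_3$ vanishes. The subset is proper. Indeed for general $v_2\in\Gamma_2$ the determinant is $-(v_2\cdot v_3)^2$, and $v_3$ moves in a conic spanning a plane other than $v_2^\perp$; here the conic has rank at least $2$, being a plane section of a smooth quadric.

The fibre of $Z_p\to X$ is finite unless $v_2,v_3$ are proportional or span an isotropic plane, and then it is a curve. In the first case $v_2$ lies on the distinct smooth quadrics $K_{22}$ and $K_{23}$. In the second case $(v_2,v_3)$ lies on the divisor $v_2\cdot v_3=0$ of $\Gamma_2\times\Gamma_3$. Both loci have dimension at most $1$, which proves the bound.
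\end{proof}

\begin{theorem}
$\cS^{1/6+}_4$ is uniruled.
\end{theorem}

\begin{proof}
The data $(Q,E,H',\Phi)$ depend on at most three moduli. Let $\cS_0$ be a component of a general fibre of $[C,\eta]\mapsto[Q,E,H',\Phi]$. Then $\dim\cS_0\geq6$, and it suffices to show that $\cS_0$ is uniruled.

Choose an irreducible variety $Y$ dominating $\cS_0$ whose points consist of $\Lambda$, the tangent hyperplane, an ordering of $t$, and points $v_i\in\PP(\Lambda\cap V_{p_i})$ as in Lemma \ref{double}.

Suppose that $v_1,\dots,v_4$ are generically dependent. Then $\Lambda$ moves in a pencil of Lagrangians containing them, and $\operatorname{div}\rho_\Lambda=2t$ for its general member. This gives a rational curve through a general point of $\cS_0$. The same happens if $V_{p_4}\cap\langle v_1,v_2,v_3\rangle^\perp$ has dimension at least $2$. In that case every Lagrangian containing $v_1,v_2,v_3$ meets $V_{p_4}$, so its determinant vanishes on $2t-p_4$ and hence on $2t$.

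We may thus assume that $\Lambda=\langle v_1,\dots,v_4\rangle$, and that $v_4$ is the only point of $\PP V_{p_4}$ orthogonal to $v_1,v_2,v_3$. Note that $p_4$ is determined by $p_1,p_2,p_3$. Then $Y$ maps generically injectively to the six-dimensional variety
$$\Big(\bigcup_{p\in\Omega}Z_p\Big)\times_{|H'|}\check{\mathcal Q}.$$
So $Y$ is birational to one of its components, and $\pi:Y\dashrightarrow\cS_0$ is generically finite. Let $\mathbb P\to E$ be the bundle with fibres $\PP V_p$. Replace $Y$ by the normalization of the closure of this component in $\mathbb P\times\mathbb P\times\mathbb P\times\check{\mathcal Q}$, and $\cS_0$ by a smooth projective model. Let $f:Y\to E^3$ be the projection.

We have $K_{\mathbb P}=-4\xi+a$, where $\xi$ is the tautological class and $a=\sum A_k$ has degree $8$. Away from the diagonals of $E^3$, the six equations have classes $2\xi_i$ and $\xi_i+\xi_j$. By Lemma \ref{triples} our component is generically reduced of the expected codimension. Hence adjunction gives, away from the diagonals,
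\begin{equation}\label{adj}
K_Y\sim f^*(a_1+a_2+a_3+h)-(\text{an effective divisor}).
\end{equation}
Here $a_i$ is the class $a$ on the $i$-th factor. The class $h$ is the pull-back of a plane of $|H'|$, and it accounts for the double cover.

For $i\leq3$ let $\Delta_i\subset E^3$ be the divisor $p_i=p_4$. It is irreducible and meets $\Omega$. By Lemma \ref{triples}, $f$ is smooth at the general point of each component of $f^*\Delta_i$. By the same lemma $v_4$ is regular there, and it equals $v_i$ along this divisor. So exchanging $(p_i,v_i)$ and $(p_4,v_4)$ is a non-trivial local involution which fixes $f^*\Delta_i$ pointwise and preserves $\pi$. Therefore $\pi$ is ramified along $f^*\Delta_i$, and
\begin{equation}\label{hur}
K_Y\sim\pi^*K_{\cS_0}+f^*(\Delta_1+\Delta_2+\Delta_3)+(\text{an effective divisor}).
\end{equation}

Let $\Gamma\subset E^3$ be a general translate of the curve $\{(p,p,p)\}$. It misses the diagonals, and along it $p_4=\text{const}-3p$. Thus
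$$a_i\cdot\Gamma=8,\qquad h\cdot\Gamma=1+1+1+9=12,\qquad\Delta_i\cdot\Gamma=16.$$
Let $R$ be a general complete intersection curve in a component of $f^{-1}(\Gamma)$, and let $e$ be its degree over $\Gamma$. Such curves cover $Y$ and avoid any given subset of codimension $2$. By \eqref{adj} and \eqref{hur},
$$\pi^*K_{\cS_0}\cdot R\leq(24+12-48)e<0.$$
A smooth projective variety covered by curves of negative canonical degree is uniruled \cite{MM}.
\end{proof}

\section{The unirationality of $\cS^{1/4-}_5$}

Let $(C,\eta)$ be general in $\cS^{1/4-}_5$. The canonical curve $C\subset\PP^4$ is the base locus of a net of quadrics $I$. The divisor $d=p_1+\dots+p_4$ of $\eta^2$ spans a hyperplane $x_0=0$, which cuts $2d$. We take the $p_i$ as coordinate points for $x_1,\dots,x_4$.

In this section $\{i,j,k,l\}=\{1,2,3,4\}$, and $a=1,2,3$ indexes the partitions $ij|kl$. A quantity $\alpha_a$ is also written $\alpha_{ij}$ or $\alpha_{kl}$. The words \emph{by symmetry} refer to Lemma \ref{mono}(1).

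\subsection{A quadratic identity}
The pencil $|\eta^3|$ is base point free, and it separates the $p_i$ by Lemma \ref{mono}(2). Since $\eta^6=\omega_C^2(-d)$, the space $\Sym^2H^0(\eta^3)$ lifts to a six-dimensional space $\mathcal P\supset I$ of quadrics through $d$. No non-zero binary quadric vanishes at four points, so $\mathcal P$ contains no non-zero multiple of $x_0$. Hence it has a basis $P_{ij}\equiv x_ix_j$ modulo $x_0$. We view $P=(P_{ij})$ as a quadratic map $\CC^5\to\CC^6$.

\begin{lemma}
There are non-zero numbers $\alpha_a$ with $\sum\alpha_a=0$ such that the quadratic form $\Phi(z)=\langle z,z\rangle=\sum_a\alpha_az_{ij}z_{kl}$ on $\CC^6$ has the following property. If $N\subset\CC^6$ is defined by $I=\langle N,P\rangle$, then $\Phi|_N$ is non-degenerate and
\begin{equation}\label{id}
\Phi(P)=2x_0\langle P,T\rangle
\end{equation}
for a linear map $T:\CC^5\to N$. The construction is canonical, up to scaling $\Phi$.
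\end{lemma}

\begin{proof}
Let $q_1,q_2,q_3$ be a basis of $I$. The conic relation in $\Sym^2H^0(\eta^3)$ lifts to an identity $Q_0Q_2-Q_1^2=\sum q_mq_m'$ with $Q_0,Q_1,Q_2\in\mathcal P$. The left side is singular at each $p_i$, where the $dq_m$ are independent. So $q_m'(p_i)=0$, and $q_m'\in\mathcal P$ modulo $x_0$. This gives a quadratic form $\Phi$, extending the conic, with $\Phi(P)=x_0\sum q_ml_m$ for linear forms $l_m$.

The $q_m$ have only Koszul syzygies and $\mathcal P$ contains no multiple of $x_0$. Hence $\Phi$ and the $l_m$ are determined by the equation of the conic. Setting $x_0=0$ shows that $\Phi$ is a relation among the $x_ix_j$, so it has the stated form. By symmetry no $\alpha_a$ vanishes. Finally $\Phi$ restricts to the smooth conic on $N^\perp$, so it is non-degenerate on $N$.
\end{proof}

Put $\Pi=P-x_0T$. Then \eqref{id} is equivalent to
\begin{equation}\label{square}
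\Phi(\Pi)=x_0^2\,\Phi(T).
\end{equation}
The terms of degree one in $x_0$ show that $\Pi_{ij}\equiv x_ix_j+x_0(u_{ij}x_j+u_{ji}x_i)$ modulo $x_0^2$, where $\sum_j\alpha_{ij}u_{ij}=0$.

Write $\alpha_1=\gamma_2-\gamma_3$ and cyclically, with $\sum\gamma_a=0$. After adding multiples of $x_0$ to the $x_i$, we have $u_{ij}=\gamma_{ij}s_i$ for some $s\in\CC^4$. From now on set $x_0=1$. Put $c=\sum\alpha_a\gamma_a^2=-\alpha_1\alpha_2\alpha_3$ and
$$\Pi^0_{ij}=(x_i+\gamma_{ij}s_i)(x_j+\gamma_{ij}s_j)-\frac c{\alpha_{ij}}s_is_j.$$
Then $\Phi(\Pi^0)=0$. This follows by expanding, with the identities
$$\sum\alpha_a\gamma_a=\sum\alpha_a\gamma_a^3=0,\qquad\sum\alpha_a\gamma_a^4=\frac c2\sum\gamma_a^2,\qquad\sum\frac c{\alpha_a}=\frac32\sum\gamma_a^2.$$
Write $\Pi_{ij}=\Pi^0_{ij}+g_{kl}/\alpha_{ij}$ with constants $g_{kl}$. Then \eqref{square} becomes $G=\Phi(T)$, where
$$G=\sum_{i<j}g_{ij}\Pi^0_{ij}+\sum_a\frac{g_{ij}g_{kl}}{\alpha_a}.$$
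In particular $G$, as a quadratic form on $\CC^5$, has rank at most $3$.

\subsection{The parameters}

\begin{lemma}\label{three}
After rescaling the $x_i$, the point $(\gamma,s,g)$ lies in one of three fixed rational varieties. On the first $G=0$, and on the other two $G$ has generic rank $3$.
\end{lemma}

\begin{proof}
By symmetry either all the $g_{ij}$ vanish or none does. The first variety is $\{g=0\}$.

In the other case the principal minors of order $3$ of $\sum g_{ij}x_ix_j$ are non-zero. So its kernel is spanned by a vector with non-zero entries, which we rescale to $(1,1,1,1)$. Then $g_{ij}=g_{kl}=\beta_a$ with $\sum\beta_a=0$. Now $G$ has rank $3$ exactly when it is constant in the direction $(1,1,1,1)$ and its critical value is zero. These conditions read
$$\Big(\sum\beta_a\gamma_a\Big)\Big(\sum s_i\Big)=0,\qquad\Psi(\gamma,s,\beta)+\sum\beta_a^2/\alpha_a=0,$$
where $\Psi$ is a rational function, homogeneous of degree one in $\beta$. On the plane $\sum\beta_a=0$, both $\sum\beta_a\gamma_a$ and $\sum\beta_a^2/\alpha_a$ vanish only at the multiples of $\alpha$.

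If $\beta$ is not a multiple of $\alpha$, then $\sum s_i=0$, and the second equation determines the scale of $\beta$ rationally. This is the second variety.

If $\beta=u\alpha$, put $\chi_a(x)=x_i+x_j-x_k-x_l$. Then
$$4G=u\sum\alpha_a\,\chi_a(x+\gamma_as)^2-uc\Big(\sum s_i\Big)^2,$$
so the rank condition is $\sum s_i=0$. This is the third variety.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We first parametrize $N$, that is, the restriction of $I$ to $x_0=0$. This hyperplane is tangent to $C$ at $p_i$. So the restricted net contains a quadric $n_i$ not involving $x_i$, unique up to scale.

The four $n_i$ are dependent. By symmetry there is a relation with no zero coefficient, and we scale it to $\sum n_i=0$. Then $n_i=\sum_jm_{ij}x_kx_l$ for a skew matrix $m$. By symmetry all $m_{ij}$ with $i\neq j$ are non-zero. Hence there is no other relation, and the $n_i$ span the net.

The Gram matrix of the $n_i$ in $N$ has zero diagonal. Its other entries are linear in $m_{12}m_{34}$, $m_{13}m_{24}$, $m_{14}m_{23}$. Write $(m_{12},m_{13},m_{14})=v(1,m',m'')$. Then the Gram matrix is $v$ times a matrix $M$ independent of $v$.

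Let $k$ be the field generated by the functions on the variety of Lemma \ref{three} and by $m',m'',m_{23},m_{24},m_{34}$. It is purely transcendental over $\CC$. We claim that the pairs $(v,T)$ with $\Phi(T)=G$ form a $k$-rational variety.

If $G=0$, then $T$ is a linear form times an isotropic vector of $N$. The conic of isotropic vectors has the $k$-point $n_1$, so the claim holds. Otherwise $(v,T)$ is a similitude between two non-degenerate ternary forms, induced by $G$ and $M$. Both are isotropic over $k$, at $p_1$ and $n_1$, so they are similar over $k$. The similitudes then form a trivial torsor under $\mathbb G_m\times PGL_2$, which proves the claim.

So a general $(C,\eta)$ comes from one of three rational varieties of data $(\gamma,s,g,m,T)$. Conversely such data define $P=\Pi+x_0T$ satisfying \eqref{id}, and a scheme $C=\{\langle N,P\rangle=0\}$. It is an open condition that $C$ be a smooth curve on which the base divisor of $P$ is $d$. If it holds, $x_0$ cuts $2d$ and $P$ maps $C$ to the smooth conic in $\PP N^\perp$. This gives a class $A$ with $2A\sim2K_C-d$, and $\eta=A-d$ satisfies $2\eta\sim d$.

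We obtain rational maps from these varieties to $\cS^{1/4}_5$, and one of them dominates $\cS^{1/4-}_5$.
\end{proof}

\section{Pluricanonical forms on $\cS^{1/r}_g$}

Let $g\geq5$ and let $\cS$ be a component of $\cS^{1/r}_g$. Let $\bS$ be the corresponding smooth proper stack of $r$-spin structures on twisted stable curves with stabilizer $\mu_r$ at each node \cite{Ch}.

Each branch of a node has a \emph{twist} $x\in\frac1r\mathbb Z/\mathbb Z$, the fractional order of vanishing of the local sections of $\eta$. The two branches have opposite twists, and for every subcurve $Y$
\begin{equation}\label{deg}
\sum_{\text{branches on }Y}x\equiv\frac1r\deg\omega_C|_Y\pmod{\mathbb Z}.
\end{equation}
Let $\lambda$ and $\delta$ be the pull-backs of the Hodge class and of the boundary of $\overline{\mathcal M}_g$. We write $\delta=\sum\delta_x$, according to the twist $\pm x$ of the node, whether separating or not. Let $n(x)$ be the order of $x$.

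A \emph{degeneration} $\gamma$ is a spin curve of $\cS$ over $\CC((t))$ whose underlying curve has a stable model over $\CC[[t]]$. A node $e$ of the special fibre has an equation $uv=t^{\ell_e}$. After taking an $r$-th root of $t$, $\gamma$ becomes an arc in $\bS$, so $e$ has a twist $x_e$.

On the regular model, $\eta$ extends to a line bundle whose $r$-th power is $\omega(\sum c_YY)$. The twists are the differences of the numbers $c_Y/r$ on adjacent components. Hence, along every oriented cycle of the dual graph,
\begin{equation}\label{cycle}
\sum\ell_ex_e\equiv0\pmod{\mathbb Z}.
\end{equation}

For an effective $\mathbb Q$-divisor $D$ on $\bS$, let $D\cdot\gamma$ be the order in $t$ of its local equation. If $D$ has multiplicity $m$ at the limit point, then $D\cdot\gamma\geq m/r$.

\begin{proposition}\label{crit}
Let $D\sim_{\mathbb Q}w\lambda-\sum b(x)\delta_x$ be effective on $\bS$, with $w\leq13$. Assume:
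\begin{itemize}
\item[(a)] $b(x)\geq1+1/n(x)$ for all $x$;
\item[(b)] $\sum_e\ell_e(b(x_e)-1)+D\cdot\gamma\geq1$ for every degeneration with reducible special fibre.
\end{itemize}
Then, for every effective $M\sim_{\mathbb Q}(13-w)\lambda$, the divisor
$$D^*=D+M+\sum(b(x)-1)\delta_x$$
defines a pluricanonical form which is regular on every smooth projective model of $\cS$. In particular $\cS$ is of general type if $w<13$.
\end{proposition}

We need a logarithmic variant of the analysis of automorphisms in \cite[\S1]{HM} and \cite{Lu}. Suppose an operator has eigenvalues $\zeta^{a_i}$, where $\zeta$ is a fixed primitive $n$-th root of unity and $0\leq a_i<n$. Its \emph{age} is $\sum a_i/n$. We use the following fact from \cite[\S1]{HM}: if a non-trivial automorphism of a smooth curve of genus at least $2$ has age less than $1$ on $H^0(2K)$, then it is an involution and the genus is at most $3$.

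\begin{lemma}\label{aut}
Let $\phi$ be an automorphism of order $n\geq2$ of a stable curve $C$ of genus at least $5$, with age $\alpha<1$ on $H^0(\omega_C^2)$. Then $C$ is singular, and one of the following holds:
\begin{enumerate}
\item $n(1-\alpha)\leq1$;
\item $\phi$ acts non-trivially on an elliptic tail, and $n(1-\alpha)\leq2$;
\item $\phi$ acts with order $3$ or $6$ on an elliptic tail, and $n(1-\alpha)\leq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve is singular by the fact just recalled. As a representation, $H^0(\omega_C^2)$ is the sum of the permutation representation on the nodes and of the spaces $W_Y=H^0(2K_Y+P_Y)$. Here $Y$ runs over the normalized components and $P_Y$ is the set of points over the nodes.

A cycle of length $k$ has age $(k-1)/2$. So all nodes are fixed, except possibly for one transposition. If a component $Y$ is moved, then $\dim W_Y\leq1$, and a fixed node on $Y$ joins it to $\phi(Y)$. If no node were moved, $C=Y\cup\phi(Y)$ would have genus at most $3$. So two nodes are exchanged and $W_Y=0$. Then $Y$ is a rational curve through three nodes, and $\phi^2$ is trivial on it.

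Now let $\phi$ preserve $Y$ and act on it with order $m>2$. Then $Y$ has genus at most $1$. The orbits in $P_Y$ have length $1$, $2$ or $4$, and length $4$ requires two exchanged loops.

If $Y$ is rational, then $m=4$ and we may assume $P_Y\supset\{0,\pm1,\pm i\}$. The age on $W_Y$ is at least $3/4$ and the loops add $1/2$, which is impossible. A translation of order $4$ on an elliptic curve has age at least $3/2$.

So $Y$ is elliptic and $\phi$ multiplies its differential by a primitive $m$-th root $\zeta$. The eigenvalues on $W_Y$ are $\zeta^2$ and $\zeta$ times those on $\CC^{P_Y}/\CC$. If $|P_Y|\geq2$, the age is at least $1$ for $m=3,6$ and at least $3/4$ for $m=4$. If $Y$ is a tail, it is at least $1/3$ for $m=3,6$ and it is $1/2$ for $m=4$.

Thus $n$ divides $12$. If $3\mid n$ we get (3), noting that $\alpha\geq5/6$ when $n=12$. If $n=4$ we get (1) or (2). If $n=2$ we get (1) unless $\alpha=0$. In that case $\phi$ fixes all nodes and components and is trivial on each $W_Y$. A component on which it is non-trivial has genus and number of points $(0,3)$, $(0,4)$, $(1,1)$ or $(1,2)$. The types $(0,4)$ and $(1,2)$ force $C$ to have genus $2$, and the other two are elliptic tails.
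\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
By (a) and \eqref{cycle}, the inequality in (b) also holds when the special fibre is irreducible and singular. So $D^*\cdot\gamma\geq1$ whenever the special fibre is singular.

The class of $D^*$ is $13\lambda-\delta$, the pull-back of the log canonical class of the stack $\overline{\mathcal M}_g$. So a multiple of $D^*$ is the divisor of a logarithmic pluricanonical form.

Let $u=0$ be a prime divisor on a smooth model of $\cS$, near a general point of it. Make the minimal base change $u=t^n$ after which the family of curves has a stable model. Then $\mu_n$ acts faithfully on the special fibre $C$. Let $\alpha$ be the age of a generator on $H^0(\omega_C^2)$, with respect to its eigenvalue on $t$. Let $\gamma$ be a general arc with parameter $t$.

A local generator of the log canonical bundle of $\overline{\mathcal M}_g$ pulls back to $t^a$ times a logarithmic volume form, with $a\geq0$. Our form is regular along $u=0$ if and only if
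$$a+D^*\cdot\gamma\geq n.$$
The log cotangent bundle of $\overline{\mathcal M}_g$ has fibre $H^0(\omega_C^2)$. It maps equivariantly to the log cotangent bundle of the base, which has an invariant frame. Hence $a\geq n\alpha$.

If $n=1$ the inequality holds, since $a\geq1$ when $C$ is smooth. It also holds if $\alpha\geq1$, and in case (1) of Lemma \ref{aut}.

In cases (2) and (3), let $\Delta$ be the part of $\delta$ given by the node of the tail, and let $m$ be its coefficient in $D^*$. At a general point of $\Delta$, the spin structure induces on the tail a torsion point, say of order $N$. This point is fixed by the monodromy $A\in SL_2(\mathbb Z)$ around $u=0$. So $N$ divides $\det(A-1)$, which is $4,3,2,1$ when the action on the tail has order $2,3,4,6$. Thus $N\leq4$, and $N\leq3$ in case (3).

Let the tail vary over the modular curve $X_1(N)$, keeping the rest fixed and general. Normalizing $\lambda=1$ on this curve, we have $\Delta=-1$, the non-separating nodes have degree $12$, and $D^*$ has degree $2$. The twists of these nodes are distributed like one coordinate of a point of order $N$ in $(\mathbb Q/\mathbb Z)^2$. So the mean value $\nu$ of $1/n(x)$ is $1,\frac23,\frac12,\frac5{12}$ for $N=1,2,3,4$. These curves cover $\Delta$, so (a) gives $2\geq12\nu-m$. Hence $D^*\cdot\gamma\geq m\geq10,6,4,3$ respectively, which suffices.
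\end{proof}

\section{Effective divisors related to $\cS^{1/r}_g$}

We write $[w;\,b(0),b(\frac1r),b(\frac2r),\dots]$ for the class $w\lambda-\sum b(x)\delta_x$, listing $0\leq x\leq\frac12$. Divisors are pulled back along the maps $\eta\mapsto\eta^k$ without change of name. This replaces $b(x)$ by $b(kx)$.

Let $\pi$ be the universal curve, and let $q$ be the periodic function with $q(x)=x(1-x)$ on $[0,1]$. The degree one part of Chiodo's formula \cite[Theorem 1.1.1]{Ch} is
\begin{equation}\label{chiodo}
\lambda_k:=c_1(R\pi_*\eta^k)=\lambda+\frac{k(k-r)}{2r^2}(12\lambda-\delta)-\frac12\sum_xq(kx)\delta_x.
\end{equation}

The sheaves $\cR_k=\pi_*\eta^k$ are locally free outside codimension $2$, and $c_1(\cR_k)=\lambda_k$ for $k\geq r$. If $h^1(\eta^k)=0$ generically, then $c_1(\cR_k)-\lambda_k$ is the effective class of the torsion sheaf $R^1\pi_*\eta^k$. On an odd component, $c_1(\cR_{r/2})-\frac12\lambda_{r/2}$ is likewise effective, by duality. So when such a $c_1(\cR_k)$ occurs with a negative coefficient in an effective class, we may replace it by $\lambda_k$, or by $\frac12\lambda_{r/2}$. We do this below, adding the difference to the divisor.

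\subsection{Divisors from $\overline{\mathcal M}_g$ and from spin curves}
For $g=5,6,7$ consider the trigonal, Gieseker--Petri and tetragonal divisors. Their classes are proportional to $s\lambda-\delta_0-\sum_{i>0}b_i\delta_i$ on $\overline{\mathcal M}_g$, with $s=8,\frac{47}6,\frac{15}2$ and all $b_i\geq4$ \cite{HM,EH}. For $g=5$ the factor of proportionality is $1$. Rescaling and adding boundary components, we obtain an effective divisor
$$G\sim_{\mathbb Q}s\lambda-\delta.$$

\begin{lemma}\label{G}
Let the special fibre of $\gamma$ be the union of two connected curves of positive arithmetic genus meeting in $k\leq4$ points. Then $G\cdot\gamma\geq4-k$.
\end{lemma}

\begin{proof}
For $k=1$ use $b_i\geq4$. Let $k=2$ or $3$. It suffices to bound the multiplicity $m$ of $G$ along the corresponding stratum of $\overline{\mathcal M}_g$. The smaller genus $h$ is at most $2$, except that $h=3$ is possible for $g=7$.

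Let this component move in a general pencil of plane cubics, of curves of type $(2,3)$ on a quadric, or of plane quartics. Attach the other component at $k$ base points. The resulting curves $R$ cover the stratum. They have $\lambda=h$ and $\delta=12-k$, $20-k$ or $27-k$, so $G\cdot R\leq k-4$. The normal bundle of the stratum restricts to $\cO(-1)^{\oplus k}$ on $R$. The leading term of the equation of $G$ is a non-zero section of $\cO_R(G)\otimes\Sym^m(\cO(1)^{\oplus k})$, after clearing denominators. Hence $m\geq4-k$.
\end{proof}

On an even component, the determinant of the cohomology of $\eta^{r/2}$ gives the theta-null divisor $\vartheta$, an integral divisor of class $-\lambda_{r/2}$ (compare \cite{F}). On $\cS^-_7$ there is the divisor $Z$ of non-reduced odd theta characteristics. By \cite{FV2} its class is $15\lambda-\frac94\alpha_0-2\beta_0-\cdots$, where $\alpha_0+2\beta_0$ is the non-separating boundary and the omitted coefficients are at least $2$. After adding boundary components to $Z$ we have, for $r=2$,
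$$\vartheta=[\tfrac12;\tfrac18,0],\qquad Z=[15;\tfrac94,1].$$

\subsection{The base point divisor $\Theta$}
Let $(g,r)=(5,4)$ or $(7,3)$. By Lemma \ref{pencil} and the base point free pencil trick, the multiplication
\begin{equation}\label{mult}
H^0(\eta^{r-1})\otimes H^0(\omega_C)\to H^0(\eta^{2r-1})
\end{equation}
is generically an isomorphism. The cone of $R\pi_*\eta^{r-1}\otimes\cR_r\to\cR_{2r-1}$ is locally given by a square matrix, whose kernel at any point is the kernel of \eqref{mult}. Let $\Theta$ be the divisor of its determinant. It is analogous to the difference variety divisors of \cite{CEFS}. Its class is $\lambda_{2r-1}-g\lambda_{r-1}-2\lambda$, so by \eqref{chiodo}
$$\Theta=[\tfrac{15}2;\tfrac98,\tfrac34,\tfrac58]\ \ (g=5),\qquad\Theta=[8;\tfrac43,\tfrac23]\ \ (g=7).$$

We call a twisted $4$-spin curve \emph{special} if it is the union of two smooth curves $Y_1\cong\PP^1$ and $Y_2$, meeting in three nodes of twist $3/4$ on $Y_1$. Then $\eta^2$ and $\eta^3$ induce $\cO(-1)$ and $\cO$ on the coarse curve $Y_1$. On $Y_2$ they induce the square and the cube of a $4$-spin structure.

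\begin{lemma}\label{Theta}
Let $(g,r)=(5,4)$. Let $C$ be the union of two connected curves $Y_1,Y_2$ of positive genus, meeting in nodes of non-zero twist. Then $\Theta$ has multiplicity at least $2$ at $C$. At a special curve it has multiplicity at least $3$.
\end{lemma}

\begin{proof}
In both cases the sections of $\eta^3$ vanish on $Y_1\cap Y_2$. So $H^0(\eta^3)$, which has dimension at least $2$, is the direct sum of the spaces $H^0(\eta^3|_{Y_i})$. The kernel of \eqref{mult} contains $H^0(\eta^3|_{Y_1})\otimes H^0(\omega_{Y_2})$ and $H^0(\eta^3|_{Y_2})\otimes H^0(\omega_{Y_1})$. The multiplicity is at least the dimension of this kernel.
\end{proof}

\subsection{The conic divisor $\Xi$}
On $\cS^{1/5}_6$ and on $\cS^{1/4-}_7$ consider the multiplication
\begin{equation}\label{conic}
\Sym^2\cR_{r-1}\oplus(\cR_{r-2}\otimes\cR_r)\to\cR_{2r-2}.
\end{equation}

\begin{lemma}
At a general point $\cR_{r-2}$ and $\cR_{r-1}$ have ranks $1$ and $3$, and \eqref{conic} is surjective. Its kernel is a line, which projects to a non-degenerate element of $\Sym^2\cR_{r-1}$.
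\end{lemma}

\begin{proof}
Let $g=7$. By Lemma \ref{mono}(2), $h^0(\eta^3)=3$, and $|\eta^3|$ maps the divisor of $\eta^2$ to six points of the plane with no three collinear. The kernel is the space of conics through them. It is non-zero, since the two sides have ranks $13$ and $12$. So it is spanned by a smooth conic.

For $g=6$ it suffices to check one point of $\bS$. Take an irreducible rational curve with six nodes of non-zero twist. On its normalization $\eta^3,\eta^4,\eta^8$ induce $\cO,\cO(2),\cO(10)$, and none has higher cohomology. The first summand maps onto $fH^0(\cO(4))$, where $f$ vanishes at one branch of each node, and its kernel is a smooth conic. The second summand maps onto $H^0(\omega_C)\subset H^0(\cO(10))$. The two images meet in $0$, because a section of $\omega_C$ with no residues is zero. Their dimensions add up to $11$.
\end{proof}

The maximal minors of \eqref{conic} give a vector in its kernel. Let $\Xi$ be the divisor of the discriminant of its first component. Its class is
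$$3\lambda_{2r-2}-10c_1(\cR_{r-1})-3g\,c_1(\cR_{r-2})-3\lambda.$$
With the convention above, \eqref{chiodo} gives
$$\Xi=[\tfrac{124}5;\tfrac{22}5,\tfrac95,2]\ \ (g=6),\qquad\Xi=[20;\tfrac{27}8,\tfrac32,\tfrac{17}8]\ \ (g=7).$$

\begin{lemma}\label{Xi}
For $g=7$, $\Xi$ has multiplicity at least $3$ at every odd special curve.
\end{lemma}

\begin{proof}
We may assume that the induced odd $4$-spin curve of genus $5$ is general. Then $h^0(\eta^2)=1$ and $h^0(\eta^3)=1+2$, so the sheaves in \eqref{conic} commute with base change. The kernel contains the two-dimensional space $H^0(\eta^3|_{Y_1})\cdot H^0(\eta^3|_{Y_2})$. Hence all maximal minors vanish, and the discriminant is cubic in them.
\end{proof}

\subsection{The resultant divisor $\Upsilon$}
At a general point of $\cS^{1/8-}_5$, Lemma \ref{mono}(2) gives $h^0(\eta^5-p_i)=0$ for the four points $p_i$ of $|\eta^4|$. So $h^0(\eta^5)=1$ and $h^0(\eta^3)=0$, and the sections of $\eta^4$ and $\eta^5$ have no common zero. Therefore
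$$(\cR_5\otimes\cR_7)\oplus(\cR_4\otimes\cR_8)\to\cR_{12}$$
is a generically injective map of sheaves of rank $8$. Its determinant gives an effective divisor
$$\Upsilon=\lambda_{12}-3\lambda_5-\lambda_7-\tfrac52\lambda_4-\lambda=[\tfrac{53}8;\tfrac{35}{32},\tfrac12,\tfrac{23}{32},\tfrac58,\tfrac{19}{32}].$$

\section{The Kodaira dimension in genus $5$, $6$ and $7$}

\begin{proof}[Proof of Theorem \ref{C}]
We apply Proposition \ref{crit} to the following divisors.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
\cS&D&\text{class of }D\\\hline
\cS^{1/4+}_5&\Theta+3\vartheta+\frac12G&[13;2,\frac54,\frac32]\\
\cS^{1/4+}_5&\frac12\Theta+\frac92\vartheta+\frac78G&[13;2,\frac54,\frac74]\\
\cS^{1/8+}_5&\Theta+\frac{17}5\vartheta+\frac9{20}G&[\frac{64}5;2,\frac65,\frac32,\frac65,2]\\
\cS^{1/8-}_5&\frac{93}{100}\Theta+\frac{19}{25}\Upsilon+\frac{49}{400}G&[\frac{1299}{100};2,\frac65,\frac54,\frac{259}{200},\frac{81}{50}]\\
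\cS^{1/5}_6&\frac5{18}\Xi+\frac79G&[\frac{701}{54};2,\frac{23}{18},\frac43]\\
\cS^{1/3}_7&\Theta+\frac23G&[13;2,\frac43]\\
\cS^{1/4+}_7&\frac{16}3\vartheta+\frac43G&[\frac{38}3;2,\frac43,2]\\
\cS^{1/4-}_7&\frac25\Xi+\frac{13}{20}G&[\frac{103}8;2,\frac54,\frac32]\\
\cS^{1/6+}_7&\Theta+\frac23\vartheta+\frac7{12}G&[\frac{305}{24};2,\frac54,\frac43,\frac{23}{12}]\\
\cS^{1/6-}_7&\Theta+\frac1{15}Z+\frac{31}{60}G&[\frac{103}8;2,\frac54,\frac43,\frac{23}{12}]
\end{array}$$
Condition (a) can be read from the table. To check (b), let $\Sigma$ be its left side and put $\ell=\sum\ell_e$. Write the special fibre as a union of connected curves $Y_1,Y_2$ of genera $g_1\leq g_2$, meeting in the least possible number $k$ of points. Then $k\leq\ell$, and $k\geq3$ if $g_1=0$.

\smallskip
\emph{The case $r\neq8$.} All $b(x)$ are at least $5/4$, so we may assume $\ell\leq3$. The coefficient of $G$ is at least $1/2$. If $g_1>0$, Lemma \ref{G} gives $\Sigma\geq k/4+(4-k)/2\geq1$.

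If $g_1=0$, then $k=\ell=3$ and both components are smooth. By \eqref{cycle} and \eqref{deg} the three nodes have the same twist $x$ on $Y_1$, and $3x\equiv1/r$. This is impossible for $r=3$ and $r=6$. For $r=5$ it gives $x=2/5$, and for $r=4$ the curve is special. On $\cS^{1/5}_6$ and $\cS^{1/4+}_7$ we have $b(x)=4/3$, so $\Sigma\geq1$. On $\cS^{1/4+}_5$, Lemma \ref{Theta} gives $\Sigma\geq\frac34+\frac12\cdot\frac34$. On $\cS^{1/4-}_7$, Lemma \ref{Xi} gives $\Sigma\geq\frac34+\frac25\cdot\frac34$.

\smallskip
\emph{The case $r=8$.} All $b(x)$ are at least $6/5$, so we may assume that $\ell\leq4$ and that no node has twist $0$. In particular there is no loop with $\ell_e=1$.

A node of twist $1/2$ contributes at least $0.62$, which suffices if $\ell\geq3$. Such a node is non-separating by \eqref{deg}. So if $\ell\leq2$, there are two components joined by two nodes, both of twist $1/2$, and again $\Sigma\geq1$. We may therefore assume that all twists of $\eta^2$ are non-zero.

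The coefficient of $\Theta$ is at least $0.93$, and that of $G$ is at least $0.1225$. Since $\Theta$ comes from the stack of $4$-spin curves, multiplicity $m$ there gives $\Theta\cdot\gamma\geq m/4$. If $g_1>0$, Lemmas \ref{G} and \ref{Theta} give
$$\Sigma\geq k/5+0.93/2+0.1225\,(4-k)>1.$$
If $g_1=0$, there are three possibilities.
\begin{itemize}
\item[$\circ$] $k=\ell=4$. The four twists are equal and $4x\equiv1/4$, which is impossible.
\item[$\circ$] $k=\ell=3$. The $4$-spin curve given by $\eta^2$ is special, so $\Sigma\geq\frac35+0.93\cdot\frac34>1$.
\item[$\circ$] $k=3$, $\ell=4$. A fourth node would be a loop with $\ell_e=1$, or it would disconnect $Y_2$ and contradict the minimality of $k$. So there are three nodes, with $\ell_e=2,1,1$. By \eqref{cycle} and \eqref{deg} their twists are $\frac58,\frac14,\frac14$. Hence $\Sigma\geq2b(\frac38)+2b(\frac14)-4>1$.
\end{itemize}

\smallskip
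So Proposition \ref{crit} applies to every row. The seven rows with $w<13$ give spaces of general type. The spaces $\cS^{1/10\pm}_6$ and $\cS^{1/12\pm}_7$ are finite covers of $\cS^{1/5}_6$ and $\cS^{1/4\pm}_7$, so they are of general type as well. The row for $\cS^{1/3}_7$ gives $\kappa\geq0$.

Finally, the coefficients of a component of the trigonal locus in the two divisors on $\cS^{1/4+}_5$ lie in $\frac12+\mathbb Z$ and in $\frac78+\frac12\mathbb Z$. So these divisors differ, and the two forms have no proportional powers. Hence $\kappa(\cS^{1/4+}_5)\geq1$.
\end{proof}

\end{document}
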